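\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Seip's theorem for small Bergman spaces]
{A short proof of Seip's density theorem for small Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seip's description of the interpolating and sampling sequences for small
weighted Bergman spaces on the unit disk is given a self-contained proof
based on finite Blaschke products. No approximation of subharmonic
functions is needed for the sufficiency, and the strict density
inequalities are shown to be necessary without perturbing the sequence.
\end{abstract}

\maketitle

\section{Introduction}

In 1993, K. Seip \cite{Se0} found the density conditions that govern
interpolation and sampling in Bergman spaces with standard weights.
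Rapidly decreasing weights were later treated by A. Borichev, R. Dhuez,
and K. Kellay \cite{BDK}, and in \cite{Se1} Seip settled the opposite end
of the scale, where the spaces approach the Hardy space $H^2$. The
sufficiency in \cite{Se1} is proved by redistributing and atomizing Riesz
measures and then estimating two series of Lagrange type. The necessity
relies on Jensen's formula and on arguments from the book \cite{Se} that
turn weak density inequalities into strict ones. For standard weights,
there is also the $\overline{\partial}$ approach of B. Berndtsson and
J. Ortega-Cerd\`a \cite{BO}, but we know of no other proof in the
generality of \cite{Se1}. We give here a short proof of the full theorem
that uses none of these tools.

As in \cite{Se1}, we fix a positive continuous function $w$ on $[0,1)$
with $\int_0^1w(x)\,dx=1$ and $w(1-t)\ge c\,w(1-2t)$ for $0<t\le 1/2$,
where $c>0$. The space $A^2_w$ consists of the analytic functions in the
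unit disk $\D$ that are square integrable with respect to
$w(|z|)\,d\sigma(z)$, where $\sigma$ is area measure. Let
$0=r_0<r_1<\cdots$ be given by $\int_{r_n}^1w(x)\,dx=2^{-n}$, and put
\[
M_n(f)^2=\int_0^{2\pi}|f(r_ne^{it})|^2\,\frac{dt}{2\pi},\qquad
\|f\|_w^2=\sum_{n=1}^\infty 2^{-n}M_n(f)^2 .
\]
Since integral means increase with the radius, $\|\cdot\|_w$ is an
equivalent norm on $A_w^2$. The hypothesis on $w$ shows that
$W(t)=\int_{1-t}^1w(x)\,dx$ satisfies $W(t/2)\ge (c/2)W(t)$. Fixing an
integer $p\ge1$ with $2^{-p}\le c/2$ and taking $t=1-r_n$, we get
\begin{equation}\label{radii}
1-r_{n+p}\le (1-r_n)/2,\qquad n\ge0 .
\end{equation}
Nothing else about $w$ will be used.

Section 2 contains three standard lemmas, with proofs, and Section 3
states the theorem. Its proof rests on three observations, in which $B$ is
the Blaschke product whose zeros are the points of the sequence in an
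annulus. For the necessity, we test on all the circles $|z|=r_n$ at once.
This gives an inequality between a sum and one of its terms, which forces
geometric decay or growth and hence a strict density inequality. For
interpolation, the quotient $B(z)/B(sz)$ vanishes where $B$ does, is close
to $1$ far inside the annulus, and is bounded in terms of the density.
For sampling, division by $B$ bounds each integral mean by a small
multiple of a later one, plus a term controlled by the samples.

\vspace{1mm}
\emph{Sources of ideas.} The norm, the densities, the kernel estimate, the
use of $H^2$ theory on each annulus, the grouping of annuli into blocks,
and the test function for the necessity in part (S) come from \cite{Se1}.
Lemma~\ref{hardy} is due to L. Carleson \cite{Ca} and to H. Shapiro and
A. Shields \cite{SS}; its first part is proved by the
Vinogradov--Senichkin method (see \cite{Ni}). The test function for the
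necessity in part (I) is the familiar one for adjoining a point to an
interpolating sequence. Deducing exponential decay from a summability
bound is the mechanism of R. Datko's stability theorem \cite{Da}.
Modifying Blaschke factors so as to obtain a convergent product of
controlled growth is an idea found in C. Horowitz's work \cite{Ho}.

\section{Carleson measures and Blaschke products}

We write $X\lesssim Y$ if $X\le CY$, and $X\simeq Y$ if also
$Y\lesssim X$. Constants may depend on $w$ and on the sequence $\Lambda$
under study; any further dependence will be pointed out. Set
\[
b_\lambda(z)=\frac{z-\lambda}{1-\overline\lambda z},\qquad
\varrho(z,\lambda)=|b_\lambda(z)|,\qquad
S_z(\zeta)=\frac{\sqrt{1-|z|^2}}{1-\overline z\zeta}.
\]
Then $\|S_z\|_{H^2}=1$ and
$(1-|\lambda|^2)|S_z(\lambda)|^2=1-\varrho(z,\lambda)^2$. For a finite set
$E\subset\D$ and a function $a$ on $E$, let
\[
B_E=\prod_{\lambda\in E}b_\lambda,\qquad
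U_E(z)=\sum_{\lambda\in E}(1-\varrho(z,\lambda)),\qquad
\|a\|_E^2=\sum_{\lambda\in E}(1-|\lambda|^2)|a(\lambda)|^2 .
\]
A sequence $\Lambda$ of distinct points of $\D$ is \emph{separated} if the
$\varrho$-distances between its points have a positive lower bound. We put
\[
\Lambda_{k,l}=\{\lambda\in\Lambda:\ r_k\le|\lambda|<r_l\},\qquad
\Lambda_n=\Lambda_{n,n+1},
\]
and write $B_{k,l}$ and $U_{k,l}$ for $B_E$ and $U_E$ when
$E=\Lambda_{k,l}$.

Suppose that $|z|\le r_n$. By \eqref{radii} and the inequality
$\varrho(z,\zeta)\ge(|\zeta|-|z|)/(1-|z\zeta|)$,
\begin{equation}\label{third}
\varrho(z,\zeta)\ge 1/3\qquad\text{if } |z|\le r_n \text{ and }
|\zeta|\ge r_{n+p}.
\end{equation}
Moreover, $1-|z/r_{n+p}|^2\ge r_{n+p}-|z|\ge(1-|z|^2)/4$. The pointwise
bound for $H^2$, applied to $f(r_{n+p}\,\cdot)$, therefore gives
\begin{equation}\label{point}
(1-|z|^2)|f(z)|^2\le 4M_{n+p}(f)^2,\qquad |z|\le r_n,
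\end{equation}
for every $f$ analytic in $\D$.

\begin{lemma}\label{blaschke}
Let $\Lambda$ be separated.

{\rm (a)} We have $U_{0,n}(z)\lesssim1$ whenever $|z|\ge r_n$.

{\rm (b)} If $E\subset\Lambda$ is finite, then
$|B_E(z)|\le e^{-U_E(z)}$. If $\varrho(z,\lambda)\ge\eta>0$ for all
$\lambda\in E$, then also $|B_E(z)|\gtrsim e^{-U_E(z)}$, with a constant
that depends on $\eta$ but not on $E$ or $z$.
\end{lemma}

\begin{proof}
Surround the points $\lambda$ of $\Lambda$ by disjoint $\varrho$-disks of a
fixed radius at most $1/2$. These disks have equal mass for the invariant
measure $d\tau=(1-|\zeta|^2)^{-2}d\sigma$. For $\zeta$ in the disk around
$\lambda$, we have $1-|\zeta|\ge(1-|\lambda|)/3$ and, uniformly in $z$,
$1-\varrho(z,\lambda)\simeq1-\varrho(z,\zeta)^2$. With $R=1-(1-|z|)/3$, we
obtain (a) from
\[
\sum_{|\lambda|\le|z|}(1-\varrho(z,\lambda))
\lesssim\int_{|\zeta|\le R}(1-\varrho(z,\zeta)^2)\,d\tau(\zeta)
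=\int_0^R\frac{2\pi(1-|z|^2)\,t\,dt}{(1-t^2)(1-|z|^2t^2)}\le12\pi .
\]
Similarly, by the M\"obius invariance of $\tau$,
\[
\sum_{\lambda\in\Lambda}(1-\varrho(z,\lambda))^2
\lesssim\int_\D(1-\varrho(z,\zeta)^2)^2\,d\tau(\zeta)=\pi .
\]
Now (b) follows because $0\le\log(1/x)-(1-x)\le(1-x)^2/x$ for $0<x\le1$.
\end{proof}

\begin{lemma}\label{divide}
Let $\Lambda$ be separated, and let $f$ be analytic in $\D$ and vanish on
a set $E\subset\Lambda_{0,l}$. Then, uniformly in $l$, $E$, and $f$,
\[
M_{l+p}(f/B_E)\lesssim M_{l+p}(f),\qquad
(1-|z|^2)\,|(f/B_E)(z)|^2\lesssim M_{l+p}(f)^2\quad(|z|\le r_l).
\]
\end{lemma}

\begin{proof}
By \eqref{third} and Lemma~\ref{blaschke}, $|B_E|\gtrsim1$ on the circle
$|z|=r_{l+p}$. This is the first estimate, and \eqref{point} then gives
the second.
\end{proof}

The next lemma is all that we need from the theory of $H^2$.

\begin{lemma}\label{hardy}
Let $E\subset\D$ be finite, and assume that $U_E(\lambda)\le A$ for all
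$\lambda\in E$.

{\rm (a)} Every $g\in H^2$ satisfies $\|g\|_E^2\le32A\|g\|_{H^2}^2$.

{\rm (b)} If $E$ is contained in a separated sequence $\Lambda$, then every
function $a$ on $E$ is the restriction of some $h\in H^2$ with
$\|h\|_{H^2}\le C\|a\|_E$, where $C$ depends only on $A$ and $\Lambda$.
\end{lemma}

\begin{proof}
(a) Let $\nu=\sum_{\lambda\in E}(1-|\lambda|^2)\delta_\lambda$, and let $L$
be the operator on $L^2(\nu)$ with kernel
$L(\lambda,\mu)=(1-|\lambda|^2)/|1-\overline\lambda\mu|^2$. By assumption,
$\int L(\lambda,\xi)\,d\nu(\xi)\le2A$ for $\lambda\in E$. Since
$|1-\overline\lambda\mu|\le|1-\overline\lambda\xi|+|1-\overline\mu\xi|$,
we have either $L(\lambda,\xi)\le4L(\lambda,\mu)$ or
$L(\mu,\xi)\le4L(\mu,\lambda)$. Hence the kernel of $LL^*$ satisfies
\[
\int L(\lambda,\xi)L(\mu,\xi)\,d\nu(\xi)
\le8A\bigl(L(\lambda,\mu)+L(\mu,\lambda)\bigr).
\]
The kernels are nonnegative, so $\|L\|^2\le16A\|L\|$, that is,
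$\|L\|\le16A$. If $P:L^2(\T)\to L^2(\nu)$ is the Poisson integral, then
$PP^*$ has kernel
$(1-|\lambda\mu|^2)/|1-\overline\lambda\mu|^2\le
L(\lambda,\mu)+L(\mu,\lambda)$. Thus $\|P\|^2\le32A$.

(b) Put $c_\lambda=a(\lambda)/B_E'(\lambda)$ and
\[
h(z)=B_E(z)\sum_{\lambda\in E}\frac{c_\lambda}{z-\lambda},\qquad
g(z)=\sum_{\lambda\in E}\frac{\overline{c_\lambda}}{1-\overline\lambda z}.
\]
Then $h=a$ on $E$, and $|h|=|g|$ on the unit circle $\T$.
Lemma~\ref{blaschke}(b) gives
$(1-|\lambda|^2)|B_E'(\lambda)|=|B_{E\setminus\{\lambda\}}(\lambda)|
\gtrsim e^{-A}$. By the Cauchy--Schwarz inequality,
$\|g\|_{H^2}^2=\sum c_\lambda g(\lambda)\lesssim e^A\|a\|_E\|g\|_E$, and
(a) completes the proof.
\end{proof}

\section{Interpolation and sampling in $A^2_w$}

Let $K_z$ be the reproducing kernel of $A^2_w$. A sequence $\Lambda$ of
distinct points is called \emph{interpolating} if every function $a$ on
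$\Lambda$ with $\sum|a(\lambda)|^2/K_\lambda(\lambda)<\infty$ is the
restriction of a function in $A_w^2$. It is called \emph{sampling} if
$\sum|f(\lambda)|^2/K_\lambda(\lambda)\simeq\|f\|_w^2$ for $f$ in $A^2_w$.

To estimate $K_z(z)$, we use the monomials $Q_n(z)=z^{N_n}$, where
$N_n=\lfloor r_n/(1-r_n)\rfloor$. They satisfy
\begin{equation}\label{mono}
|Q_n(z)|\ge1/e\quad(|z|\ge r_n),\qquad
|Q_n(z)|\lesssim\min(1,2^{l-n})\quad(|z|\le r_l).
\end{equation}
The first bound follows from $\log(1/r)\le(1-r)/r$. For the second, let
$l\le n$ and use \eqref{radii} to get
$r_l^{N_n}\le\exp\bigl(2-\frac{1-r_l}{1-r_n}\bigr)
\le\exp(2-2^{\lfloor(n-l)/p\rfloor})$. The second bound implies that
\begin{equation}\label{test}
\|Q_nS_z\|_w^2\lesssim\sum_{l\ge1}2^{-l}\min(1,4^{l-n})\lesssim2^{-n},
\qquad z\in\D .
\end{equation}
Define $n(z)$ by $r_{n(z)}\le|z|<r_{n(z)+1}$. From \eqref{point} and the
test function $Q_{n(z)}S_z$, we get $K_z(z)\simeq2^{n(z)}/(1-|z|^2)$. In
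the two definitions above, we may therefore replace
$\sum|a(\lambda)|^2/K_\lambda(\lambda)$ by
\[
\|a\|_{w,\Lambda}^2=\sum_{\lambda\in\Lambda}
2^{-n(\lambda)}(1-|\lambda|^2)|a(\lambda)|^2
=\sum_{n=0}^\infty2^{-n}\|a\|_{\Lambda_n}^2 .
\]

The densities of a separated sequence are
\[
D_w^+(\Lambda)=\limsup_{m\to\infty}\frac1m\sup_{z\in\D}U_{0,n(z)+m}(z),
\qquad
D_w^-(\Lambda)=\liminf_{m\to\infty}\frac1m\inf_{z\in\D}U_{0,n(z)+m}(z).
\]
(In \cite{Se1}, the sum defining $D_w^+$ includes the points on the circle
of radius $r_{n(z)+m}$. Replacing $m$ by $m+1$ shows that this makes no
difference.)

\begin{lemma}\label{bessel}
For a separated sequence $\Lambda$, the following are equivalent.
\begin{itemize}
\item[(i)] $U_{n,n+1}(\lambda)\lesssim1$ for all $n$ and all
$\lambda\in\Lambda_n$.
\item[(ii)] $\|f\|_{w,\Lambda}\lesssim\|f\|_w$ for all $f\in A^2_w$.
\item[(iii)] $U_{n,n+1}(z)\lesssim1$ for all $n$ and all $z\in\D$.
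\item[(iv)] $D_w^+(\Lambda)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i), and let $R=r_{n+1+p}$. For $\lambda,\mu\in\Lambda_n$, we have
$1-|\lambda/R|^2\ge(1-|\lambda|^2)/4$ and, by the Schwarz--Pick lemma,
$\varrho(\lambda/R,\mu/R)\ge\varrho(\lambda,\mu)$. So
Lemma~\ref{hardy}(a), applied to $f(R\,\cdot)$ and the set $\Lambda_n/R$,
gives $\|f\|_{\Lambda_n}\lesssim M_{n+1+p}(f)$. Summation yields (ii). If
(ii) holds, then \eqref{mono} and \eqref{test} give
$2^{-n}U_{n,n+1}(z)\lesssim\|Q_nS_z\|_{w,\Lambda}^2\lesssim2^{-n}$, which
is (iii). By Lemma~\ref{blaschke}(a), (iii) implies
$U_{0,n(z)+m}(z)\lesssim1+m$ and hence (iv). Finally, (iv) implies (i)
because $U_{n,n+1}(\lambda)\le U_{0,n(\lambda)+m}(\lambda)$ for
$\lambda\in\Lambda_n$ and $m\ge1$.
\end{proof}

We can now state the main result, which is Theorem 2 of \cite{Se1}.

\begin{theorem}[Seip]\label{main}
Let $\Lambda$ be a sequence of distinct points in $\D$.

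{\rm (I)} $\Lambda$ is interpolating for $A^2_w$ precisely when it is
separated and $D_w^+(\Lambda)<(\log2)/2$.

{\rm (S)} If $\Lambda$ is separated, then it is sampling for $A^2_w$
precisely when $D_w^+(\Lambda)<\infty$ and $D_w^-(\Lambda)>(\log2)/2$.
\end{theorem}

Our proof applies to every increasing sequence of radii satisfying
\eqref{radii}. In particular, it also covers the alternative hypothesis
$\inf_n(1-r_n)/(1-r_{n+1})>1$ of \cite{Se1}. The necessity is proved in
Section 4 and the sufficiency in Section 5.

\section{Proof of the necessity in Theorem \ref{main}}

We first check that, in both parts, $\Lambda$ is separated and satisfies
the conditions of Lemma~\ref{bessel}. In part (S), separation is assumed
and (ii) is one of the two sampling inequalities.

In part (I), the closed graph theorem shows that the solution $f$ of least
norm for the data $a$ satisfies $\|f\|_w\lesssim\|a\|_{w,\Lambda}$. Thus
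for $\lambda\in\Lambda_n$ there is a function $f_\lambda$ that equals $1$
at $\lambda$, vanishes on the rest of $\Lambda$, and satisfies
$M_{n+1+p}(f_\lambda)^2\lesssim1-|\lambda|^2$. Let $\mu$ be another point
of $\Lambda$ with $|\mu|\le|\lambda|$. By \eqref{third},
$M_{n+1+p}(f_\lambda/b_\mu)\le3M_{n+1+p}(f_\lambda)$, so \eqref{point}
applied to $f_\lambda/b_\mu$ gives $\varrho(\lambda,\mu)\gtrsim1$. Hence
$\Lambda$ is separated. Lemma~\ref{divide}, applied to $f_\lambda$ with
$E=\Lambda_n\setminus\{\lambda\}$ and $l=n+1$, now gives
$e^{-U_E(\lambda)}\ge|B_E(\lambda)|\gtrsim1$. This is condition (i).

It remains to prove the strict inequalities. Fix $z\in\D$; all constants
below are independent of $z$. Put
\[
k_0=n(z)+1+p,\qquad u_l=2^{-l}\exp\bigl(2U_{0,l}(z)\bigr).
\]
By \eqref{third}, $\varrho(z,\lambda)\ge1/3$ whenever
$|\lambda|\ge r_{k_0}$. Lemmas~\ref{blaschke}(a) and \ref{bessel}(iii) show
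that $U_{0,k_0}(z)\lesssim1$, whence
\begin{equation}\label{log}
2U_{0,n(z)+m}(z)=m\log2+\log\frac{u_{n(z)+m}}{u_{k_0}}+O(1).
\end{equation}
Since $\|S_z\|_{\Lambda_n}^2\le2U_{n,n+1}(z)\lesssim1$, we also have
\begin{equation}\label{tail}
\sum_{n\ge k}2^{-n}\|S_z\|_{\Lambda_n}^2\lesssim2^{-k}.
\end{equation}

\emph{Part} (I). Let $k\ge k_0$. Choose $g\in A^2_w$ of least norm with
$g=0$ on $\Lambda_{0,k}$ and $g=S_z/b_z$ on the rest of $\Lambda$. By
\eqref{tail}, $\|g\|_w^2\lesssim2^{-k}$. The function $f=S_z-b_zg$
vanishes on $\Lambda_{k,l}$ for every $l\ge k$, and
$(1-|z|^2)|f(z)|^2=1$. Lemmas~\ref{blaschke}(b) and \ref{divide} give
\[
e^{2U_{k,l}(z)}\le|B_{k,l}(z)|^{-2}\lesssim M_{l+p}(f)^2
\le2+2M_{l+p}(g)^2 .
\]
Consequently, $\sum_{l\ge k}2^{-l}e^{2U_{k,l}(z)}\lesssim2^{-k}$.
Multiplying by $e^{2U_{0,k}(z)}$, we find a constant $C>1$ such that
\[
T_k:=\sum_{l\ge k}u_l\le Cu_k,\qquad k\ge k_0 .
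\]
With $\theta=1-1/C$, this gives $T_{k+1}=T_k-u_k\le\theta T_k$, and so
$u_k\le T_k\le C\theta^{k-k_0}u_{k_0}$. By \eqref{log},
\[
D_w^+(\Lambda)\le\tfrac12\log(2\theta)<\tfrac12\log2 .
\]

\emph{Part} (S). Let $k\ge k_0$ and $f=S_zB_{0,k}$. The lower sampling
inequality and \eqref{tail} give $\|f\|_w^2\lesssim2^{-k}$. For
$k_0\le l\le k$, we have $f/B_{0,l}=S_zB_{l,k}$, so
Lemmas~\ref{blaschke}(b) and \ref{divide} give
\[
e^{-2U_{l,k}(z)}\lesssim|B_{l,k}(z)|^2\lesssim M_{l+p}(f)^2 .
\]
Consequently, $\sum_{l=k_0}^k2^{-l}e^{-2U_{l,k}(z)}\lesssim2^{-k}$.
Multiplying by $e^{2U_{0,k}(z)}$, we find a constant $C>1$ such that
\[
T_k:=\sum_{l=k_0}^ku_l\le Cu_k,\qquad k\ge k_0 .
\]
With $\theta=1-1/C$, this gives $T_{k-1}=T_k-u_k\le\theta T_k$ for
$k>k_0$, and so $u_{k_0}=T_{k_0}\le C\theta^{k-k_0}u_k$. By \eqref{log},
\[
D_w^-(\Lambda)\ge\tfrac12\log(2/\theta)>\tfrac12\log2 .
\]

\section{Proof of the sufficiency in Theorem \ref{main}}

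In this section, $\Lambda$ is separated and $D_w^+(\Lambda)<\infty$. By
Lemma~\ref{bessel}(iii), we have $U_{n,n+m}\lesssim m$ in $\D$. Hence
Lemma~\ref{hardy}(b) applies to each set $\Lambda_{n,n+m}$, with a constant
that depends on $m$ but not on $n$. For part (I), we need multipliers
that single out one such set.

\begin{lemma}\label{key}
If $D_w^+(\Lambda)<(\log2)/2$, then there are an integer $m\ge1$, a number
$\theta\in(0,1)$, and analytic functions $G_0,G_1,\dots$ in $\D$ with the
following properties, uniformly in $j,l\ge0$. The function $G_j$ vanishes
on $\Lambda\setminus E_j$, where $E_j=\Lambda_{mj,m(j+1)}$, it satisfies
$|G_j|\gtrsim1$ on $E_j$, and
\begin{equation}\label{growth}
|G_j(z)|\lesssim2^{m(l-j)/2}\,\theta^{|l-j|},\qquad|z|\le r_{ml}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $d$ with $D_w^+(\Lambda)<d<(\log2)/2$. Let $m>p$ be large, and put
$s_i=r_{mi-p}$ for $i\ge1$. On the circle $|z|=s_i$, we have
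$U_{E_i}(z)\le U_{0,n(z)+m+p}(z)\le(m+p)d$. By \eqref{third} and
Lemma~\ref{blaschke}(b), it follows that $|B_{E_i}|\ge1/q$ on this circle,
where $q=C_0e^{md}$ and $C_0\ge1$ is independent of $i$ and $m$. As
$B_{E_i}$ has no zeros in $|z|\le s_i$, the same bound holds throughout
that disk. We fix $m$ so large that $\theta=q2^{-m/2}<1$, and from now on
constants may depend on $m$. Define
\[
\Phi_i(z)=\frac{B_{E_i}(z)}{B_{E_i}(s_iz)},\qquad
G_j=Q_{mj}\,B_{0,mj}\prod_{i>j}\Phi_i .
\]
Clearly $|B_{E_i}|\le|\Phi_i|\le q$ in $\D$. Since
$|B_{E_i}'(\zeta)|\le1/(1-|\zeta|)$ and $s_i\ge r_{m(i-1)}$, we get from
\eqref{radii} that
\begin{equation}\label{close}
|\Phi_i(z)-1|\le q\,\frac{1-s_i}{1-|z|}\le q\,2^{l+1-i},
\qquad|z|\le r_{ml},\quad i>l .
\end{equation}
So the product converges locally uniformly, and $G_j$ vanishes on
$\Lambda\setminus E_j$.

Let $|z|\le r_{ml}$. By \eqref{close}, any product of factors $\Phi_i(z)$
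with distinct indices $i>l$ has modulus at most $e^{2q}$. If $l\ge j$, this
gives $|G_j(z)|\le e^{2q}q^{l-j}$. If $l<j$, it gives
$|G_j(z)|\lesssim2^{m(l-j)}$ by \eqref{mono}. In both cases \eqref{growth}
follows, because $q=2^{m/2}\theta$ and $2^{-m/2}\le\theta$.

Finally, let $\lambda\in E_j$, and fix an integer $t$ with $2^t\ge8q$. By
\eqref{close} with $l=j+1$, we have
$\sum_{i>j+t}|\Phi_i(\lambda)-1|\le1/2$, so that
$\prod_{i>j+t}|\Phi_i(\lambda)|\ge1/2$. Using \eqref{mono} and
$|\Phi_i|\ge|B_{E_i}|$ for the remaining factors, we obtain
\[
|G_j(\lambda)|\ge\frac{|B_F(\lambda)|}{2e},\qquad
F=\Lambda_{0,m(j+t+1)}\setminus E_j .
\]
Lemmas~\ref{blaschke}(a) and \ref{bessel}(iii) give
$U_F(\lambda)\lesssim1+mt$. Since $\lambda\notin F$ and $\Lambda$ is
separated, Lemma~\ref{blaschke}(b) shows that $|B_F(\lambda)|\gtrsim1$.
\end{proof}

\begin{proof}[Proof of the sufficiency in part {\rm (I)}]
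Let $\|a\|_{w,\Lambda}<\infty$, and take $m$, $\theta$, and $G_j$ from
Lemma~\ref{key}. By Lemma~\ref{hardy}(b), there are functions $h_j\in H^2$
with $h_j=a/G_j$ on $E_j$ and $\|h_j\|_{H^2}\lesssim\|a\|_{E_j}$. The
numbers $x_j=2^{-mj/2}\|h_j\|_{H^2}$ thus satisfy
$\sum x_j^2\lesssim\|a\|_{w,\Lambda}^2$, and \eqref{growth} gives
\[
2^{-ml/2}\sum_{j\ge0}M_{ml}(G_jh_j)\lesssim\sum_{j\ge0}\theta^{|l-j|}x_j .
\]
Hence the series $f=\sum_jG_jh_j$ converges locally uniformly in $\D$, and
$f=a$ on $\Lambda$. By the monotonicity of the means and Young's
convolution inequality,
\[
\|f\|_w^2\lesssim\sum_{l\ge1}2^{-ml}M_{ml}(f)^2
\lesssim\sum_{j\ge0}x_j^2\lesssim\|a\|_{w,\Lambda}^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the sufficiency in part {\rm (S)}]
The upper sampling inequality is Lemma~\ref{bessel}(ii). For the lower
one, choose $d$ with $(\log2)/2<d<D_w^-(\Lambda)$, and let $m$ be large.
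On the circle $|z|=r_n$, we have $U_{0,n+m}(z)\ge md$ and
$U_{0,n}(z)\lesssim1$. Hence $B=B_{n,n+m}$ satisfies $|B|\le C_1e^{-md}$
there. Here and below, $C_1$ and $C_2$ are independent of both $n$ and
$m$.

Given $f\in A^2_w$, use Lemma~\ref{hardy}(b) to find $h_n\in H^2$ with
$h_n=f$ on $\Lambda_{n,n+m}$ and
$\|h_n\|_{H^2}\le C(m)\|f\|_{\Lambda_{n,n+m}}$. Then $(f-h_n)/B$ is
analytic in $\D$. By the monotonicity of its means and
Lemma~\ref{divide},
\[
M_n(f-h_n)\le C_1e^{-md}M_{n+m+p}\Bigl(\frac{f-h_n}{B}\Bigr)
\le C_2e^{-md}M_{n+m+p}(f-h_n),
\]
and therefore
\[
M_n(f)\le C_2e^{-md}M_{n+m+p}(f)+(1+C_2)C(m)\|f\|_{\Lambda_{n,n+m}} .
\]
Multiplying by $2^{-n/2}$ and taking $\ell^2$ norms over $n\ge1$, we arrive
at
\[
\|f\|_w\le C_2\,2^{(m+p)/2}e^{-md}\,\|f\|_w
+(1+C_2)C(m)2^{m/2}\,\|f\|_{w,\Lambda}.
\]
Since $d>(\log2)/2$, we can fix $m$ so that the coefficient of $\|f\|_w$ on
the right is at most $1/2$. Then $\|f\|_w\lesssim\|f\|_{w,\Lambda}$, as
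required.
\end{proof}

\end{document}
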